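\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathsf E}
\newcommand{\Prob}{\mathsf P}
\newcommand{\X}{\mathsf X}
\newcommand{\ind}{\mathbb I}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\T}{\intercal}
\newcommand{\barf}{\bar f}
\newcommand{\tth}{\tilde\theta}
\newcommand{\thPR}{\theta^{\sf PR}}
\newcommand{\SPR}{\Sigma^{\sf PR}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\Mp}[1]{\textup{(M$_{#1}$)}}
\newcommand{\Sk}[1]{\textup{(S$_{#1}$)}}
\newcommand{\head}[1]{\smallbreak\noindent\textbf{#1}\ \ }
\newcommand{\itm}[1]{\smallbreak\noindent\textup{#1}\ \ }

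\title{Fixed step-size stochastic approximation:\\ The exact condition on the noise, and expansions to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recursion
\[
\theta_{n+1}=\theta_n+\alpha f(\theta_n,\Phi_{n+1}),\qquad \theta_0\in\R^d,
\]
driven by a Markov chain with transition kernel $P$ on a general state space. The map $f(\cdot,x)$ is Lipschitz with a possibly unbounded constant $L(x)$ and is strictly differentiable at the root $\theta^*$. The mean flow is exponentially stable, but need not be contractive. For small $\alpha>0$ we prove the following.

\head{1.} If the chain is aperiodic and positive Harris, and $L$ has finite mean, then $(\theta_n,\Phi_n)$ has a unique stationary version. Each trajectory approaches it almost surely, at the asymptotically optimal exponential rate.

\head{2.} Let $p\ge1$. The steady state has a finite $p$th moment for every such $f$ \emph{if and only if}, off a null set, the chain is $v$-uniformly ergodic for some $v$ with $P(L^pv)\le bv$. In that case convergence is geometric in $L_p$, and the $p$th moment of the error is $O(\alpha^{\min(p/2,\,p-1)})$.

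\head{3.} If this condition holds for every $p$ and $f$ is smooth near $\theta^*$, then the bias, the steady-state covariance, and the asymptotic covariance of the Polyak-Ruppert average have expansions in powers of $\alpha$ to every order.

\smallskip
These results strengthen the main theorem of Lauand, Kontoyiannis and Meyn, which assumes the drift condition (DV3) with a rate function $W$ such that $L=o(W)$. In that setting $L^p=O(e^W)$ is enough.
\end{abstract}

\noindent\textbf{MSC subject classifications:} 62L20, 60J05

\section{Introduction}

Let $\Phi=\{\Phi_n\}$ be a Markov chain on $\X$ with kernel $P$ and invariant law $\pi$. Stochastic approximation (SA) with a fixed step-size seeks a root $\theta^*$ of $\barf(\theta):=\int f(\theta,x)\,\pi(dx)$ by iterating
\begin{equation}\label{e:SA}
\theta_{n+1}=\theta_n+\alpha f(\theta_n,\Phi_{n+1}),\qquad n\ge0 .
\end{equation}
For small $\alpha$ the iterates follow the mean flow $\frac{d}{dt}\vartheta_t=\barf(\vartheta_t)$. They do not converge, so the objects of interest are the steady state of the pair $\Psi_n=(\theta_n,\Phi_n)$ and the Polyak-Ruppert (PR) average $\thPR_n=n^{-1}\sum_{i=1}^n\theta_i$.

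\head{Ergodicity under (DV3).}
Our starting point is \cite[Thm.~2.1]{LKM}. Write $L(x)$ for the Lipschitz constant of $f(\cdot,x)$. That theorem assumes a stable mean flow, the Donsker-Varadhan condition
\begin{equation}\tag{DV3}
Pe^V\le \exp(V-W+b\,\ind_S),\qquad V\ge0,\quad W\ge1,\quad S\text{ a small set},
\end{equation}
and the growth restriction $L=o(W)$. It gives a unique invariant measure for $\Psi$, almost sure coupling with the stationary process, a fourth moment of order $\alpha^2$, a bias of order $\alpha$, and first-order approximations of the covariance and of the mean of $\barf(\theta_n)$. Mean square coupling and an approximation of the PR covariance are obtained for linear recursions \cite[Thm.~2.2]{LKM}.

These hypotheses force $L$ to have all exponential moments. They cannot simply be removed: there is a geometrically ergodic chain for which a stable linear recursion has unbounded second moment \cite{BCDKM}. We determine what is needed from the noise for each conclusion.

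\head{Main contributions.}

\smallskip\noindent\emph{A. Ergodicity without a mixing rate.}
Uniqueness of the steady state and almost sure coupling hold when $\Phi$ is aperiodic and positive Harris and $\pi(L)<\infty$ (Theorem~\ref{t:as}). The exponent is at most $-\alpha(\gamma-o(1))$, where $\gamma$ is the stability margin of $\partial\barf(\theta^*)$.

\smallskip\noindent\emph{B. The exact condition for moments.}
Moment bounds and geometric coupling in $L_p$ hold when $\Phi$ is $v$-uniformly ergodic and $P(L^pv)\le bv$ (Theorem~\ref{t:mom}). Conversely, this condition follows from mere finiteness of the steady-state $p$th moment for a family of scalar linear recursions (Theorem~\ref{t:nec}). The equivalence holds for each real $p\ge1$, with no loss in the exponent.

\smallskip\noindent\emph{C. Finer theory for nonlinear SA.}
The bias, the second moment and the PR covariance are expanded to any order permitted by the smoothness of $f$ near $\theta^*$ (Theorem~\ref{t:exp}). Consequently, Richardson-Romberg extrapolation with $m$ step-sizes has bias $O(\alpha^m)$, and its asymptotic covariance is within $O(\alpha)$ of the optimum. The effect of extrapolation on variance is listed as a topic for research in \cite{LKM}, and the nonlinear Markovian case in \cite{LNS}.

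\head{Prior work and related approaches.}
For linear SA with unbounded coefficients, the closest result is that of Durmus et al.~\cite{DMNSW}, who also survey the earlier literature on products of random matrices. They prove $L_p$ stability under a drift condition of type (DV3), with $L$ growing more slowly than the rate function. They also show by example that stability can fail without geometric ergodicity. The test recursions in Theorem~\ref{t:nec} are modeled on their example.

For nonlinear SA with Markovian noise, Huo et al.~\cite{HZCX} prove weak convergence and identify the first-order bias. They assume uniform ergodicity, bounded $L$, strong monotonicity, and additional structure such as a projection or a minorization. Allmeier and Gast~\cite{AG} obtain the bias up to $O(\alpha^2)$ for a finite chain and a compact parameter set; their kernel may depend on $\theta$, which ours may not. Zhang and Xie~\cite{ZX} give Gaussian approximations of the steady state when the mean operator is a contraction. Li and Wu~\cite{LW} obtain first-order moment asymptotics for i.i.d.\ noise and several roots. Expansions of the bias to all orders are known for linear SA with bounded, uniformly ergodic noise \cite{HCX}. Step-size expansions go back to \cite{TT} for diffusions and to \cite{DDB} for stochastic gradient descent.

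Several of our tools are classical. We use Poisson's equation as in \cite{MP}, perturbed Lyapunov functions as in \cite{KY}, and backward iteration as in \cite{DF}. In place of the sensitivity process of \cite{LKM}, we track a small power of the distance between two trajectories, multiplied by a Lyapunov function. Weighted distances of this kind appear in the weak Harris theorem of \cite{HMS}.

\head{Organization.}
Section~\ref{s:main} states the assumptions and results. Section~\ref{s:ex} gives examples, including some that show which hypotheses cannot be dropped. Section~\ref{s:concl} lists what remains open. The proofs of the theorems are in the Appendix.

\section{Main Results}\label{s:main}

\subsection{Preliminaries}

The space $\X$ is standard Borel and all functions are measurable. Markov chain terminology follows \cite{MT}. We write $\tth=\theta-\theta^*$. For $v\ge1$, $L^v_\infty$ is the space of functions bounded by a multiple of $v$, and $\|\mu\|_v=\sup_{|g|\le v}|\mu(g)|$ for a signed measure $\mu$. The basic assumptions are as follows.

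\head{(A1)} $\Phi$ is aperiodic and positive Harris recurrent.

\head{(A2)} There is $L\colon\X\to[1,\infty)$ with $\pi(L)<\infty$ such that $\|f(0,x)\|\le L(x)$ and $\|f(\theta,x)-f(\theta',x)\|\le L(x)\|\theta-\theta'\|$ for all $\theta,\theta',x$.

\head{(A3)} There are $b_0,\varrho_0>0$ such that each solution of the mean flow satisfies $\|\vartheta_t-\theta^*\|\le b_0e^{-\varrho_0t}\|\vartheta_0-\theta^*\|$ for $t\ge0$.

\head{(A4)} There are matrices $A(x)$ with $\|A(x)\|\le L(x)$ for which the following holds. If $\omega_r(x)$ is the Lipschitz constant of $\theta\mapsto f(\theta,x)-A(x)\theta$ on the ball $\|\tth\|\le r$, then $\omega_r(x)\to0$ as $r\downarrow0$, for $\pi$-a.e.\ $x$.

\smallskip
Assumption (A4) holds if, for $\pi$-a.e.\ $x$, the map $f(\cdot,x)$ is $C^1$ in some neighborhood of $\theta^*$. It implies that $\barf$ has Jacobian $A^*=\pi(A)$ at $\theta^*$. Linearizing (A3) gives $\|e^{tA^*}\|\le b_0e^{-\varrho_0t}$, so that
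\[
\gamma:=-\max\{\operatorname{Re}\lambda:\lambda\text{ is an eigenvalue of }A^*\}>0 .
\]
Two further conditions are imposed only where stated. Here $p\ge1$ is real and $k\ge1$ is an integer.

\head{(M$_p$)} There are $v\colon\X\to[1,\infty)$, $b<\infty$ and $\rho<1$ such that, for all $x\in\X$ and $n\ge0$,
\[
\|P^n(x,\cdot)-\pi\|_v\le b\rho^nv(x)\qquad\text{and}\qquad P(L^pv)(x)\le b\,v(x).
\]

\head{(S$_k$)} For some $r_0>0$ and all $x$, the map $f(\cdot,x)$ is $C^k$ on the ball $\|\tth\|<r_0$. On this ball its derivatives of orders $1,\dots,k$ are bounded by $L(x)$, and the $k$th derivative is Lipschitz with constant $L(x)$.

\begin{proposition}\label{t:suff}
Condition \Mp{p} holds in each of the following cases:
\itm{(i)} $\Phi$ is i.i.d.\ and $\pi(L^p)<\infty$.
\itm{(ii)} $\Phi$ is $v$-uniformly ergodic for some $v$, and $L$ is bounded.
\itm{(iii)} $\Phi$ is aperiodic and satisfies \textup{(DV3)}, and $L^p\le Ce^W$ for a constant $C$.
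\end{proposition}

\begin{proof}
Take $v\equiv1$ in (i). Case (ii) is immediate. In (iii), the chain is $e^V$-uniformly ergodic \cite{KM}. Put $v=e^{V-W+b}$, so that $1\le Pe^V\le v\le e^be^V$. Then $P(L^pv)\le Ce^bPe^V\le Ce^bv$. If $|g|\le v$ and $n\ge1$, then for some $C'<\infty$ and $\rho<1$,
\[
|P^ng-\pi(g)|\le P|P^{n-1}g-\pi(g)|\le C'\rho^{n-1}Pe^V\le C'\rho^{n-1}v .\qedhere
\]
\end{proof}

The assumptions of \cite[Thm.~2.1]{LKM} therefore imply (A1), (A2), and \Mp{p} for \emph{every} $p$. They also imply (A3), as shown in \cite[Appendix A.1]{LKM}. The proofs in \cite{LKM} use the Jacobian $\partial_\theta f$, although smoothness is listed as an assumption only for $\barf$. Section~\ref{s:smooth} shows that a condition on $f$ such as (A4) is indispensable.

\subsection{Ergodicity and Lyapunov exponents}

\begin{theorem}\label{t:as}
Suppose that \textup{(A1)--(A4)} hold, and let $0<\gamma'<\gamma$. There is $\alpha_0>0$ such that, for $0<\alpha\le\alpha_0$:
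\itm{(i)} The chain $\Psi$ has a unique invariant probability measure $\varpi$.
\itm{(ii)} For each initial condition, $\Psi$ can be realized jointly with a stationary version $\Psi^\infty_n=(\theta_n^\infty,\Phi_n^\infty)$ so that, almost surely, $\Phi_n=\Phi_n^\infty$ for all large $n$ and
\[
\limsup_{n\to\infty}\frac1n\log\|\theta_n-\theta_n^\infty\|\le-\gamma'\alpha .
\]
\end{theorem}

The constant $\gamma$ cannot be increased, as is seen from $f(\theta,x)=-\gamma\theta$.

\subsection{Moment bounds}

\begin{theorem}\label{t:mom}
Suppose that \textup{(A1)--(A4)} and \Mp{p} hold for some $p\ge1$, and let $\nu=\min(p/2,\,p-1)$. There are $\alpha_0,\varrho,C>0$ such that, for $0<\alpha\le\alpha_0$, $n\ge0$ and each initial condition $\Psi_0=(\theta_0,x)$:
\itm{(i)} $\E\|\tth_n\|^p\le C\big[\alpha^\nu+e^{-\varrho\alpha n}(1+\|\theta_0\|)^pv(x)\big]$, and $\E_\varpi\|\tth\|^p\le C\alpha^\nu$.
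\itm{(ii)} The realization in Theorem~\ref{t:as} can be chosen so that
\[
\E\|\theta_n-\theta^\infty_n\|^p\le Ce^{-\varrho\alpha n}(1+\|\theta_0\|)^pv(x).
\]
\itm{(iii)} If $p\ge2$, then $\thPR_n\to\thPR_\infty:=\E_\varpi[\theta]$ almost surely and in mean square. The limit $\SPR:=\lim_nn\Cov(\thPR_n)$ exists and does not depend on $\Psi_0$, and $\sqrt n(\thPR_n-\thPR_\infty)$ converges in distribution to $N(0,\SPR)$.
\end{theorem}

The exponent $\nu$ is the best possible. Take $f(\theta,x)=-\theta+x$ with i.i.d.\ symmetric stable noise of index $a\in(1,2]$. The steady state is stable with scale of order $\alpha^{1-1/a}$. The choice $a=2$ settles the case $p\ge2$, and $a\downarrow p$ settles $p<2$.

The next result shows that \Mp{p} cannot be weakened.

\begin{theorem}\label{t:nec}
Suppose that \textup{(A1)} holds. Let $L\colon\X\to[1,\infty)$ satisfy $\pi(L)<\infty$, and let $p\ge1$. The following are equivalent:
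\itm{(i)} Condition \Mp{p} holds for the restriction of $\Phi$ to an absorbing set of $\pi$-measure one.
\itm{(ii)} For each $f$ that satisfies \textup{(A2)--(A4)} with a constant multiple of $L$, we have $\E_\varpi\|\theta\|^p<\infty$ for all sufficiently small $\alpha$.
\itm{(iii)} The conclusion in \textup{(ii)} holds for each of the scalar linear recursions
\[
f(\theta,x)=[L(x)-K\ind_S(x)]\,\theta+1,\qquad K>0,\quad S\subset\X,\quad K\pi(S)>\pi(L).
\]
\end{theorem}

Geometric ergodicity is not assumed here. It is part of the conclusion.

\subsection{Bias and variance}

Write $f_0(x)=f(\theta^*,x)$. Under \Mp{2} the following series converge, with $\Phi$ stationary:
\[
\Sigma_\Delta=\sum_{i=-\infty}^\infty\E[f_0(\Phi_0)f_0(\Phi_i)^\T],\qquad
\Upsilon^*=-\sum_{i=1}^\infty\E[(A(\Phi_i)-A^*)f_0(\Phi_0)] .
\]
With $G^*=-[A^*]^{-1}$, the optimal covariance of Polyak and Ruppert is $\Sigma^*=G^*\Sigma_\Delta G^{*\T}$. Let $Z_1$ solve the Lyapunov equation $A^*Z_1+Z_1A^{*\T}+\Sigma_\Delta=0$.

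\begin{theorem}\label{t:exp}
Suppose that \textup{(A1)--(A3)} and \Sk{k} hold for some $k\ge1$. The following hold as $\alpha\downarrow0$, with coefficients that do not depend on $\alpha$.
\itm{(i)} Under \Mp{k+1},
\[
\E_\varpi[\tth]=\sum_{1\le i\le k/2}\alpha^i\beta_i+O(\alpha^{(k+1)/2}).
\]
If $k\ge2$, then $\beta_1=[A^*]^{-1}\big(\Upsilon^*-\frac12\sum_{j,l}Z_1^{jl}\,\partial_j\partial_l\barf(\theta^*)\big)$.
\itm{(ii)} Under \Mp{k+2},
\[
\E_\varpi[\tth\tth^\T]=\alpha Z_1+\sum_{2\le i\le(k+1)/2}\alpha^iZ_i+O(\alpha^{(k+2)/2}).
\]
\itm{(iii)} Under \Mp{2}, $\E_\varpi[\barf(\theta)]=\alpha\Upsilon^*+O(\alpha^{3/2})$. The error is $O(\alpha^2)$ if $k\ge2$.
\itm{(iv)} Under \Mp{p} for some $p>2k+2$,
\[
\SPR=\Sigma^*+\sum_{1\le i<k/2}\alpha^i\Sigma_i+O(\alpha^{k/2}).
\]
\end{theorem}

The proof gives a finite recursion for each coefficient. Each step solves Poisson's equation for $\Phi$ and a finite-dimensional linear system.

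\begin{corollary}\label{t:RR}
Let $m\ge2$, and suppose that \textup{(A1)--(A3)}, \Sk{2m-1} and \Mp{p} hold for some $p>4m$. Fix distinct $\kappa_1,\dots,\kappa_m>0$, and weights such that $\sum_j\lambda_j\kappa_j^i=\ind\{i=0\}$ for $0\le i<m$. Run \eqref{e:SA} with the step-sizes $\kappa_j\alpha$ on a common sample path of $\Phi$, and combine the $m$ PR averages with the weights $\lambda_j$. The resulting estimate converges almost surely to a point $\theta^*+O(\alpha^m)$, and satisfies the central limit theorem with covariance $\Sigma^*+O(\alpha)$.
\end{corollary}

\begin{proof}
The bias bound follows from Theorem~\ref{t:exp}(i). The $m$ recursions together form one SA recursion on $\R^{md}$, with update $(\kappa_jf(\theta^j,x))_{j\le m}$. It satisfies the same assumptions, with a multiple of $L$. The factors $\kappa_j$ cancel in its optimal covariance, so each $d\times d$ block of that matrix equals $\Sigma^*$. Now apply Theorems~\ref{t:mom}(iii) and~\ref{t:exp}(iv), and use $\sum_j\lambda_j=1$.
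\end{proof}

\section{Examples of applications}\label{s:ex}

\subsection{Reinforcement learning}

The TD(0) example of \cite[Sec.~4.2]{LKM} uses a stable Gaussian autoregression $X_n$, the basis $(x^2;1)$, and $\Phi_{n+1}=(X_n,X_{n+1})$. As noted there, (DV3) holds with a quadratic rate function $W$. The function $L$ is quartic and has no exponential moment, so $L=o(W)$ fails for every admissible choice of $W$. On the other hand $L^p=O(e^W)$ for each $p$, and the recursion is linear. Theorems~\ref{t:as}, \ref{t:mom} and~\ref{t:exp} therefore apply for all $p$ and $k$.

\subsection{Impact of statistical memory}

\head{A threshold that depends on memory.}
Let $\Phi_{n+1}=F\Phi_n+N_{n+1}$, with $0<F<1$ and $\{N_n\}$ i.i.d.\ standard normal. Let $L(x)=e^{cx^2}$ with $c>0$. Then $\pi(L^p)<\infty$ if and only if $2pc<1-F^2$, whereas
\[
\text{\Mp{p} holds}\iff 2pc\le(1-F)^2 .
\]
Indeed, for $y<\frac12$ the kernel $P$ maps $e^{yx^2}$ to a multiple of $e^{J(y)x^2}$, where $J(y)=F^2y/(1-2y)$. The maximum of $y-J(y)$ is $(1-F)^2/2$, attained at $y^*=(1-F)/2$. If $2pc\le(1-F)^2$, then $v(x)=e^{J(y^*)x^2}$ satisfies \Mp{p}. Otherwise the iteration $y\mapsto pc+J(y)$ leaves $[0,\frac12)$ in finitely many steps. Then $\E_x\prod_{i=1}^nL(\Phi_i)^p=\infty$ for some $n$ and every $x$, while \Mp{p} would bound this expectation by $b^nv(x)$.

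\head{Coupling without moments.}
Let $\Phi$ be the stable M/M/1 queue in discrete time, the chain used in the counterexample of \cite{BCDKM}, and let $L(x)=1+x$. If $\lambda$ is the arrival probability, then $\E_x\prod_{i=1}^nL(\Phi_i)\ge\lambda^nn!$. Hence even \Mp{1} fails, and for some stable scalar recursion the steady state has infinite mean at arbitrarily small step-sizes. Theorem~\ref{t:as} nevertheless gives uniqueness and exponential coupling.

\subsection{Impact of smoothness}\label{s:smooth}

In both examples $\{W_n\}$ is i.i.d.\ and uniform on $\{-1,1\}$.

\head{Smoothness of $\barf$ is not enough.}
Let $\Phi_{n+1}=(W_n,W_{n+1})$ and
\[
f(\theta,(w,w'))=-\theta+w|\theta|+w'-w .
\]
The chain is finite, $L$ is bounded, and $\barf(\theta)=-\theta$. For each $|y|\le\alpha$ the process $\theta_n=\alpha W_n+y$ satisfies $W_n|\theta_n|=\theta_n$, and hence solves \eqref{e:SA}. There is thus a continuum of invariant measures for every $\alpha>0$, and (A4) cannot be omitted.

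\head{The remainder in the covariance.}
Let $\Phi_n=W_n$ and $f(\theta,x)=\barf(\theta)+x$, with $\barf(\theta)=-\theta+\frac12\theta|\theta|/(1+|\theta|)$. Condition \Sk{1} holds and $Z_1=\frac12$. Invariance of the second moment gives $0=2\E_\varpi[\theta\barf(\theta)]+\alpha\E_\varpi[\barf(\theta)^2+1]$, so that
\[
\E_\varpi[\theta^2]\ge\frac\alpha2+\frac12\E_\varpi\Big[\frac{|\theta|^3}{1+|\theta|}\Big]
\ge\frac\alpha2+\frac{(\E_\varpi[\theta^2])^2}{2\,\E_\varpi[|\theta|+\theta^2]}\ge\frac\alpha2+c\,\alpha^{3/2}
\]
for some $c>0$, by the Cauchy-Schwarz inequality and Theorem~\ref{t:mom}(i). The remainder in Theorem~\ref{t:exp}(ii) is therefore sharp for $k=1$. This example satisfies the hypotheses of \cite[Thm.~2.1]{LKM}, so the remainder $O(\alpha^2)$ stated there for the covariance needs more smoothness. Theorem~\ref{t:exp}(ii) supplies it under \Sk{2}.

\section{Conclusions and further work}\label{s:concl}

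Pathwise stability of fixed step-size SA needs only ergodicity of the noise and a first moment of $L$. Stability in $L_p$ is characterized by \Mp{p}. Three matters are not settled here.

\head{$\bullet$} Theorem~\ref{t:nec} concerns the class of all recursions with a given bound $L$. A particular recursion may have moments without \Mp{p}, because $L$ does not distinguish contraction from expansion.

\head{$\bullet$} The kernel $P$ does not depend on $\theta$. Parameter-dependent noise, as in \cite{BCDKM,AG}, would require a different coupling.

\head{$\bullet$} We have not tracked the dependence of $\alpha_0$ on $p$ and $d$, nor optimized the moment condition in Theorem~\ref{t:exp}(iv).

\appendix
\section{Appendices}

Except in Section~\ref{a:nec}, we translate so that $\theta^*=0$, and multiply $L$ by a constant so that $\|f(\theta,x)\|\le L(x)(1+\|\theta\|)$. We write $L_n=L(\Phi_n)$, and $Q$ for the kernel of $\Psi$. The operator $P$ acts on the $\X$-argument of a function, and a bar denotes the $\pi$-mean in that argument. The letters $C,c,\varrho$ denote positive constants that do not depend on $\alpha$, $n$ or the initial condition; they may change from line to line. The step-size is always sufficiently small.

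\subsection{Mean flow stability theory}

We need a converse Lyapunov function with Lipschitz gradient. One is constructed in \cite{Vid} under a condition on the second derivatives of $\barf$. The next lemma needs only Lipschitz continuity.

\begin{lemma}\label{t:U}
Under \textup{(A2)} and \textup{(A3)} there is a function $U$ with globally Lipschitz gradient such that $c\|\theta\|^2\le U(\theta)\le C\|\theta\|^2$ and $\nabla U\cdot\barf\le-cU$.
\end{lemma}

\begin{proof}
Let $U_0(\theta)=\int_0^T\|\vartheta_t\|^2dt$ with $\vartheta_0=\theta$, where $T$ is such that $\|\vartheta_T\|^2\le\frac12\|\vartheta_0\|^2$ for all $\vartheta_0$. By Gr\"onwall's inequality, $U_0$ is comparable to $\|\theta\|^2$ and is locally Lipschitz, with $\|\nabla U_0\|\le C\|\theta\|$ a.e. At points of differentiability, $\nabla U_0\cdot\barf=\|\vartheta_T\|^2-\|\theta\|^2\le-\frac12\|\theta\|^2$.

Let $\chi$ be a smooth probability density on $d\times d$ matrices, supported on $\|M-I\|\le\delta$. Put $U(\theta)=\int U_0(M\theta)\chi(M)\,dM$. For $\theta\ne0$ the vector $M\theta$ has a density, and $\|M\barf(\theta)-\barf(M\theta)\|\le2\delta\pi(L)\|\theta\|$. Hence
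\[
\nabla U(\theta)\cdot\barf(\theta)=\int\nabla U_0(M\theta)\cdot M\barf(\theta)\,\chi(M)\,dM\le\big[-\tfrac12(1-\delta)^2+C\delta\big]\|\theta\|^2 .
\]
Fix $\delta$ so that the bracket is negative. For $\theta\neq0$ and small $h$, let $N=I+h\theta^\T/\|\theta\|^2$, so that $N\theta=\theta+h$. A change of variables gives
\[
U(\theta+h)=\int U_0(M\theta)\,\chi(MN^{-1})\,|\det N|^{-d}\,dM .
\]
Thus $U$ is smooth away from the origin, with $\|\nabla U\|\le C\|\theta\|$ and $\|\nabla^2U\|\le C$.
\end{proof}

The size of one trajectory and the distance between two trajectories are handled in a common framework. Fix $p\ge1$, and put $\varphi(a)=a^2$ for $0\le a\le1$ and $\varphi(a)=a^p$ for $a>1$. Consider a process in which $\zeta_{n+1}$ is a function of $(\zeta_n,\Phi_{n+1})$, and functions $H(\zeta)\ge0$ and $G(\zeta,y)$, $y\in\X$. We say that they have \emph{property} (B), with constant $\kappa$ and scale $t\in(0,1]$, if for all $n,\zeta,y$,
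\begin{gather}
H(\zeta_{n+1})\le H(\zeta_n)\big[1+tG(\zeta_n,\Phi_{n+1})+\kappa\varphi(tL_{n+1})\big],\label{e:B1}\\
|G(\zeta,y)|\le\kappa L(y),\qquad |G(\zeta_{n+1},y)-G(\zeta_n,y)|\le\kappa tL_{n+1}L(y).\label{e:B2}
\end{gather}

\begin{lemma}\label{t:H}
Suppose that \textup{(A2)--(A4)} hold, and let $p\ge1$.
\itm{(i)} For $\eta\in[\alpha,1]$, take $\zeta_n=\theta_n$ and $H=(\eta^2+U)^{p/2}$. Property \textup{(B)} holds for some $G$ with $t=\alpha/\eta$, and $t\bar GH\le\alpha(C\eta^p-cH)$. The constants $\kappa,c,C$ do not depend on $\eta$ or $\alpha$.
\itm{(ii)} Let $0<\gamma_1<\gamma$, and let $\theta_n,\theta'_n$ be two solutions of \eqref{e:SA} driven by the same noise. Take $\zeta_n=(\theta_n,\theta_n',u_n)$, where $u_n$ is the direction of $\theta_n-\theta_n'$. There are $s\in(0,\frac12]$, a function $H$ comparable to
\[
\|\theta-\theta'\|^s(1+\|\theta\|+\|\theta'\|)^{p-s},
\]
and a function $G$ with $\bar G\le-s\gamma_1$, such that \textup{(B)} holds with $t=\alpha$. None of $s,H,G,\kappa$ depends on $\alpha$.
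\end{lemma}

\begin{proof}
It suffices to verify \eqref{e:B2} and, when $H(\zeta_n)>0$,
\begin{equation}\label{e:B0}
\log\frac{H(\zeta_{n+1})}{H(\zeta_n)}\le\min\big\{p\log(1+CtL_{n+1}),\ tG(\zeta_n,\Phi_{n+1})+Ct^2L_{n+1}^2\big\}.
\end{equation}
Indeed, \eqref{e:B1} follows from the first bound if $tL_{n+1}>1$, and from the second otherwise.

(i) The function $Y=(\eta^2+U)^{1/2}$ is Lipschitz and comparable to $\eta+\|\theta\|$, uniformly in $\eta$. Let $G_0=\eta\,\nabla U\cdot f/(2Y^2)$. Since $\|f(\theta,y)\|\le CL(y)Y(\theta)/\eta$, we have
\begin{equation}\label{e:step}
\|\theta_{n+1}-\theta_n\|\le CtL_{n+1}Y(\theta_n).
\end{equation}
Hence $Y(\theta_{n+1})/Y(\theta_n)\le1+CtL_{n+1}$. As $\nabla U$ is Lipschitz,
\[
\log\frac{Y(\theta_{n+1})}{Y(\theta_n)}\le\frac{U(\theta_{n+1})-U(\theta_n)}{2Y(\theta_n)^2}\le tG_0(\theta_n,\Phi_{n+1})+Ct^2L_{n+1}^2 .
\]
This gives \eqref{e:B0} with $G=pG_0$.

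The function $g=G_0(\cdot,y)/L(y)$ is bounded by $C$ and has local Lipschitz constant at most $C/Y$. Any such function satisfies
\begin{equation}\label{e:slow}
|g(\theta+h)-g(\theta)|\le C\|h\|/Y(\theta)\qquad\text{for all }h .
\end{equation}
To see this, integrate along the segment when $\|h\|$ is less than a small multiple of $Y(\theta)$, and use boundedness otherwise. Now \eqref{e:B2} follows from \eqref{e:step}. Finally, $t\bar GH\le-c\alpha Y^{p-2}(Y^2-\eta^2)$, and $\eta^2Y^{p-2}\le\frac12Y^p+C\eta^p$ because $Y\ge\eta$.

(ii) Fix $\gamma_2\in(\gamma_1,\gamma)$. After a linear change of coordinates we may assume that $\langle u,A^*u\rangle\le-\gamma_2\|u\|^2$ for all $u$. Since $\omega_r\le2L$, there is $r>0$ with $\pi(\omega_r)\le\gamma_2-\gamma_1$. Write $U_2=U(\theta)+U(\theta')$. Choose $\eta\in(0,1]$ and a Lipschitz function $\chi(\theta,\theta')\in[0,1]$ that equals $1$ where $U_2\le\eta^2$, and vanishes unless $\|\theta\|,\|\theta'\|\le r$. Put $Y=(\eta^2+U_2)^{1/2}$ and
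\begin{gather*}
H=\|\theta-\theta'\|^sY^{p-s},\qquad G=sG_1+(p-s)G_2,\\
G_1=\chi\,[\langle u,A(y)u\rangle+\omega_r(y)]+(1-\chi)L(y),\qquad
G_2=\frac{\nabla U(\theta)\cdot f(\theta,y)+\nabla U(\theta')\cdot f(\theta',y)}{2Y^2}.
\end{gather*}
The estimates in (i) apply to $Y$ and $G_2$, since the pair $(\theta_n,\theta_n')$ is an SA recursion with Lyapunov function $U_2$, and $\eta$ is now fixed.

Let $D_n=\theta_n-\theta_n'$. If $D_n=0$, keep the previous value of $u_n$ (any unit vector at the initial time); in this case $H$ vanishes from time $n$ on. Otherwise $\|D_{n+1}-D_n\|\le\alpha L_{n+1}\|D_n\|$, so $\|u_{n+1}-u_n\|\le2\alpha L_{n+1}$. By the definition of $\omega_r$,
\[
\langle u_n,f(\theta_n,y)-f(\theta_n',y)\rangle\le G_1(\zeta_n,y)\|D_n\| .
\]
Expanding $\|D_{n+1}\|^2$ gives $\log(\|D_{n+1}\|/\|D_n\|)\le\alpha G_1(\zeta_n,\Phi_{n+1})+\frac12\alpha^2L_{n+1}^2$. This proves \eqref{e:B0}. The cutoff $\chi$ satisfies \eqref{e:slow}, so \eqref{e:B2} holds as well.

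It remains to choose $s$. We have $\bar G_2\le-cU_2/(2Y^2)\le0$. Where $\chi=1$, $\bar G_1\le-\gamma_1$. Where $\chi<1$, $\bar G_1\le\pi(L)$ and $\bar G_2\le-c/4$. Hence $\bar G\le-s\gamma_1$ everywhere if $s\le\frac12$ and $s(\pi(L)+\gamma_1)\le c/8$.
\end{proof}

\subsection{Markov chain bounds}

Under (A1), $\|P^n(x,\cdot)-\pi\|_1\to0$ for each $x$, and the law of large numbers holds for $\pi$-integrable functions from each initial condition \cite[Thms.~13.3.3 and 17.0.1]{MT}.

Suppose that \Mp{p} holds with $v$, and let $1\le p'\le p$. Then \Mp{p'} holds with $v$, and also with $v^{p'/p}$. The latter follows from Jensen's inequality and the bound $\|\mu\|_{v^a}\le\|\mu\|_v^a\|\mu\|_1^{1-a}$. If $g\in L^v_\infty$ and $\pi(g)=0$, then $\sum_{i\ge0}P^ig\in L^v_\infty$ solves Poisson's equation $(I-P)\hat g=g$. Replacing $v$ by the comparable function $\sum_{i<m}P^iv$ with $m$ large, and adjusting $\rho$ and $b$, we may assume that
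\begin{equation}\label{e:drift}
Pv\le\rho v+b .
\end{equation}

The first averaging lemma needs no rate of mixing.

\begin{lemma}\label{t:trunc}
Suppose that \textup{(A1)} holds, $\pi(L)<\infty$, and \textup{(B)} holds with $p=1$ and $t=\alpha$. For each $\delta>0$ there are $\alpha_1>0$, $B<\infty$, a function $0\le e\le BL$ with $\pi(e)\le\delta$, and a function $|\Gamma|\le B$, with the following property. For $\alpha\le\alpha_1$, the process $H_n^+=H(\zeta_n)\exp(\alpha\Gamma(\zeta_n,\Phi_n))$ satisfies
\[
H^+_{n+1}\le H^+_n\big(1+\alpha[\bar G(\zeta_n)+\xi_{n+1}+e(\Phi_{n+1})]\big),
\]
where $\{\xi_n\}$ is a martingale difference sequence bounded by $B$.
\end{lemma}

\begin{proof}
Choose $K$ with $\kappa\pi(L\ind\{L>K\})\le\delta/4$. Then choose $m$ so that $g_m(y)=\|P^m(y,\cdot)-\pi\|_1$ satisfies $\kappa K\pi(g_m)\le\delta/4$. Put
\[
G^K=G\,\ind\{L\le K\},\qquad \hat G=\sum_{i=0}^{m-1}P^iG^K,\qquad\Gamma=P\hat G,\qquad
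\xi_{n+1}=\hat G(\zeta_n,\Phi_{n+1})-\Gamma(\zeta_n,\Phi_n).
\]
Both $\hat G$ and $\Gamma$ are bounded by $m\kappa K$. By \eqref{e:B2}, $|\Gamma(\zeta_{n+1},y)-\Gamma(\zeta_n,y)|\le2m\kappa K\min(1,\alpha L_{n+1})$. Multiply \eqref{e:B1} by $\exp(\alpha[\Gamma(\zeta_{n+1},\Phi_{n+1})-\Gamma(\zeta_n,\Phi_n)])$, and use $\alpha\le\min(1,\alpha L)$. For a constant $C'$ depending on $\kappa,K,m$, this gives
\[
H^+_{n+1}\le H_n^+\big(1+\alpha[(G+\Gamma)(\zeta_n,\Phi_{n+1})-\Gamma(\zeta_n,\Phi_n)+C'L_{n+1}\min(1,\alpha L_{n+1})]\big).
\]
Now $G^K+\Gamma=\hat G+P^mG^K$, and $P^mG^K\le\bar G+\delta/4+\kappa Kg_m$. The claim follows with
\[
e=\delta/4+\kappa L\ind\{L>K\}+\kappa Kg_m+C'L\min(1,\alpha_1L).
\]
By dominated convergence, the last term has mean at most $\delta/4$ if $\alpha_1$ is small.
\end{proof}

\begin{proposition}\label{t:avg}
Suppose that \textup{(A1)}, \Mp{p} and \textup{(B)} hold, and put $q=\min(p,2)$. There is $\varepsilon_0>0$, depending only on $\kappa$, $p$ and \Mp{p}, for which the following is true. Assume that
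\[
t\bar GH\le\alpha(B_0-cH)
\]
for some $c>0$ and $B_0\ge0$. Assume also that $t=\alpha$ if $p=1$, and that $t^q\le\varepsilon_0c\alpha$ if $p>1$. Then, for small $\alpha$ and $\Phi_0=x$,
\[
\E[H(\zeta_n)]\le C\big[e^{-c\alpha n/3}H(\zeta_0)v(x)+B_0\big],
\]
where $C$ does not depend on $B_0$.
\end{proposition}

\begin{proof}
We construct $\cH(\zeta,x)$ with $\frac12H\le\cH\le CHv$ such that $\cH_n=\cH(\zeta_n,\Phi_n)$ satisfies
\begin{equation}\label{e:Hdrift}
\E[\cH_1]\le(1-c\alpha/3)\cH_0+2\alpha B_0
\end{equation}
from each initial condition. Iteration then gives the result.

\emph{The case $p>1$.} Let $\hat G=\sum_{i\ge1}(P^iG-\bar G)$, so that $P(G+\hat G)=\hat G+\bar G$. Since $PL\le Cv^{1/p}$ and the chain is $v^{1/p}$-uniformly ergodic, \eqref{e:B2} gives
\[
|\hat G(\zeta,y)|\le Cv(y)^{1/p},\qquad|\hat G(\zeta_1,y)-\hat G(\zeta_0,y)|\le CtL_1v(y).
\]
By Young's inequality, $t|\hat G|\le C(t^qv)^{1/q}\le\frac12+C_0t^qv$. For $K\ge2C_0$ define
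\[
\cH=H\,[1+t\hat G+Kt^qv].
\]
The bracket lies between $\frac12(1+Kt^qv)$ and $\frac32(1+Kt^qv)$. Multiply \eqref{e:B1} by the bracket at $(\zeta_1,\Phi_1)$, which is positive. Using $\varphi(tL)\le t^qL^p$ and $t^2\le t^q$, we get
\[
\cH_1\le H(\zeta_0)\big[1+t(G+\hat G)(\zeta_0,\Phi_1)+Kt^qv(\Phi_1)+C(1+Kt)t^qL_1^pv(\Phi_1)\big],
\]
where $C$ does not depend on $K$. Suppose that $Kt\le1$. By \Mp{p} and \eqref{e:drift},
\[
\E[\cH_1]\le\cH_0+H(\zeta_0)\big[t\bar G(\zeta_0)+Kt^q(b-(1-\rho)v(x))+C_1t^qv(x)\big],
\]
with $C_1$ independent of $K$. Fix $K\ge2C_1/(1-\rho)$ and $\varepsilon_0=1/(2Kb)$. For small $\alpha$ we have $Kt\le1$ and $c\alpha\le1-\rho$. Then
\[
\E[\cH_1]\le\cH_0+\alpha B_0-\tfrac12c\alpha H(\zeta_0)(1+Kt^qv(x)),
\]
which implies \eqref{e:Hdrift}.

\emph{The case $p=1$.} Apply Lemma~\ref{t:trunc} with $\delta=c/4$. Let $\varepsilon=\delta/(2\pi(v))$ and $g=Pe+2\varepsilon v$, so that $g\in L_\infty^v$ and $\pi(g)\le2\delta$. Choose $l$ with $P^lg\le\pi(g)+\varepsilon v$, and put $w=\sum_{i<l}P^ig$. Then $0\le w\le Cv$ and
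\[
Pw+Pe\le w+2\delta-\varepsilon v .
\]
Let $\cH=He^{\alpha\Gamma}(1+\alpha w)$. Since $\bar G$ and $\xi_1$ are bounded and $P(ew)\le Cv$,
\[
\E[\cH_1]\le H_0^+\big[1+\alpha w(x)+\alpha(\bar G(\zeta_0)+2\delta)-\alpha(\varepsilon-C\alpha)v(x)\big].
\]
For small $\alpha$ we have $e^{\alpha B}\le2$ and $(\varepsilon-C\alpha)v\ge\frac12c\alpha w$. The right side is then at most $(1-c\alpha/2)\cH_0+2\alpha B_0$.
\end{proof}

\subsection{Coupling and ergodicity}

Let $\theta_n^{(j)}$, $n\ge j$, denote the solution of \eqref{e:SA} started from $0$ at time $j$. It is a function of $\Phi_{j+1},\dots,\Phi_n$.

We use the maximal coupling theorem \cite{Gold}, \cite[Ch.~4]{Thor}. It states that two random sequences in a standard Borel space can be realized together so that they agree from a random time $\tau$ on, where for \emph{every} $m$ the probability $\Prob\{\tau>m\}$ is half the total variation norm of the difference between the laws of the sequences shifted by $m$. Apply this to $\Phi$, with $\Phi_0=x$, and a stationary copy $\Phi^\infty$. Then
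\[
\Prob\{\tau>m\}=\tfrac12\|P^m(x,\cdot)-\pi\|_1\to0 .
\]
The law of the shifted path on $\{\tau\le m\}$ is dominated by both shifted laws and has the same mass as their minimum. It therefore equals their minimum. Consequently:
\begin{equation}\label{e:max}
\text{on $\{\tau>m\}$, the path $(\Phi_n)_{n\ge m}$ has the law of the chain with initial measure $(P^m(x,\cdot)-\pi)^+$.}
\end{equation}
The same holds for $\Phi^\infty$ with $(\pi-P^m(x,\cdot))^+$.

\begin{proof}[Proof of Theorem~\ref{t:as}]
Fix $\gamma_1\in(\gamma',\gamma)$. Take $H,G,s$ from Lemma~\ref{t:H}(ii) with $p=1$, and apply Lemma~\ref{t:trunc} with $\delta=s(\gamma_1-\gamma')/2$. For two solutions defined from time $j$ on,
\begin{equation}\label{e:path}
c\|\theta_n-\theta_n'\|^s\le H(\zeta_n)\le CH(\zeta_j)\exp\Big(\alpha\sum_{i=j+1}^n[-s\gamma_1+\xi_i+e(\Phi_i)]\Big).
\end{equation}
The laws of large numbers for $e(\Phi_i)$ and for bounded martingale differences give
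\begin{equation}\label{e:sync}
\limsup_{n\to\infty}\frac1n\log\|\theta_n-\theta_n'\|\le-\gamma'\alpha\qquad\text{a.s.}
\end{equation}

\emph{Existence.} Let $\Phi$ be stationary and two-sided. Fix $n$, apply \eqref{e:path} to $\theta^{(j-1)}$ and $\theta^{(j)}$, and let $j\to-\infty$. We have $H(\zeta_j)\le CL_j$, and $\log L_j=o(|j|)$ a.s. By the ergodic theorem, $|j|^{-1}\sum_{i=j+1}^ne(\Phi_i)\to\pi(e)\le\delta$. The martingale differences depend on $j$, but are bounded by $B$. By the Azuma-Hoeffding inequality and the Borel-Cantelli lemma, their sum is $o(|j|)$ a.s.

Hence $\|\theta_n^{(j-1)}-\theta_n^{(j)}\|$ tends to zero geometrically, and $\theta_n^\infty=\lim_{j\to-\infty}\theta_n^{(j)}$ exists a.s. This limit is a fixed function of $(\Phi_i)_{i\le n}$ and solves \eqref{e:SA}. Thus $(\theta_n^\infty,\Phi_n)$ is a stationary version of $\Psi$. Call its marginal $\varpi$.

\emph{Coupling.} Take the maximal coupling of $\Phi$ and $\Phi^\infty$. Extend $\Phi^\infty$ to negative times, and construct $\theta^\infty$ from it as above. Let $\theta_n^{\infty,(m)}$ be the solution driven by $\Phi^\infty$ and started from $0$ at time $m$. For each $m\ge0$, \eqref{e:sync} holds for the pair $(\theta_n,\theta_n^{(m)})$ and for the pair $(\theta_n^\infty,\theta_n^{\infty,(m)})$. Each of these statements involves only one marginal of the coupling. On $\{\tau\le m\}$ we have $\theta_n^{(m)}=\theta_n^{\infty,(m)}$ for all $n\ge m$. Since $\tau<\infty$ a.s., (ii) follows.

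\emph{Uniqueness.} Let $g$ be the product of a bounded Lipschitz function of $\theta$ and a bounded function of $x$. By (ii), $Q^ng\to\varpi(g)$ pointwise. Every invariant probability measure therefore agrees with $\varpi$ on these functions, and so equals $\varpi$.
\end{proof}

\subsection{Moment bounds}

\begin{proof}[Proof of Theorem~\ref{t:mom}]
Put $q=\min(p,2)$ and $\sigma=\alpha^{1-1/q}$, so that $\sigma^p=\alpha^\nu$. Write $|\theta|_\alpha=\sigma+\|\theta\|$.

(i) Use Lemma~\ref{t:H}(i). If $p=1$, take $\eta=1$. If $p>1$, take $\eta=\Lambda\sigma$, so that $t^q=\alpha/\Lambda^q$, and fix $\Lambda\ge1$ with $\Lambda^{-q}\le\varepsilon_0c$. Proposition~\ref{t:avg} gives
\[
\E|\theta_n|_\alpha^p\le C\big[\sigma^p+e^{-\varrho\alpha n}|\theta_0|_\alpha^pv(x)\big].
\]
We will also need this bound with the weight $v(\Phi_n)$. Note that $|\theta_{n+1}|_\alpha\le|\theta_n|_\alpha(1+\alpha^{1/q}L_{n+1})$. By \Mp{p} and \eqref{e:drift}, there is $\rho'<1$ such that $P[(1+\alpha^{1/q}L)^pv]\le\rho'v+b$ for small $\alpha$. Hence $a_n=\E[|\theta_n|^p_\alpha v(\Phi_n)]$ satisfies $a_{n+1}\le\rho'a_n+b\,\E|\theta_n|_\alpha^p$, and
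\begin{equation}\label{e:W}
\E[|\theta_n|^p_\alpha v(\Phi_n)]\le C\big[\sigma^p+e^{-\varrho\alpha n}|\theta_0|_\alpha^pv(x)\big].
\end{equation}
Apply this to $\theta_0^{(j)}$ with stationary noise, and let $j\to-\infty$. Fatou's lemma gives the case $l=p$ of the following bound, and H\"older's inequality gives the rest:
\begin{equation}\label{e:Wss}
\E_\varpi[|\theta|_\alpha^l\,v(\Phi)]\le C\sigma^l,\qquad0\le l\le p .
\end{equation}

(ii) Combine Lemma~\ref{t:H}(ii), for $\gamma_1=\gamma/2$, with Proposition~\ref{t:avg}, for $B_0=0$ and $t=\alpha$. When $p>1$, the condition $\alpha^q\le\varepsilon_0c\alpha$ holds for small $\alpha$. The function $H$ dominates multiples of both $\|\theta-\theta'\|^s$ and $\|\theta-\theta'\|^p$. Hence, for $m\le n$,
\begin{equation}\label{e:contr}
\E\big[\|\theta_n-\theta_n^{(m)}\|^s+\|\theta_n-\theta_n^{(m)}\|^p\big]\le Ce^{-\varrho\alpha(n-m)}\,\E\big[\|\theta_m\|^s(1+\|\theta_m\|)^{p-s}v(\Phi_m)\big].
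\end{equation}
Take $m=\lfloor n/2\rfloor$. In the coupling constructed above,
\[
\|\theta_n-\theta_n^\infty\|\le\|\theta_n-\theta_n^{(m)}\|+\|\theta_n^\infty-\theta_n^{\infty,(m)}\|+\ind\{\tau>m\}\big(\|\theta_n^{(m)}\|+\|\theta_n^{\infty,(m)}\|\big).
\]
By \eqref{e:W}--\eqref{e:contr}, the first two terms have $p$th moments at most $Ce^{-\varrho\alpha n/2}(1+\|\theta_0\|)^pv(x)$. By \eqref{e:max} and \eqref{e:W}, the last term has $p$th moment at most $C\|P^m(x,\cdot)-\pi\|_v\le C\rho^mv(x)$.

(iii) Apply (ii) with $p=2$ to $g(\theta,x)=\theta-\thPR_\infty$. This gives $\|Q^ng(\theta,x)\|^2\le Ce^{-\varrho\alpha n}(1+\|\theta\|)^2v(x)$, and the right side is $\varpi$-integrable by \eqref{e:Wss}. So $\sum_nQ^ng$ converges in $L_2(\varpi)$ to a solution of Poisson's equation for $Q$. The stationary chain is ergodic, because $\varpi$ is unique. Its partial sums $\sum_{i\le n}g(\Psi_i^\infty)$ thus equal a martingale with stationary, ergodic, square-integrable increments, plus a term bounded in $L_2$. The claims for $\Psi^\infty$ follow from the ergodic theorem and the martingale central limit theorem. They transfer to $\Psi$ because $\sum_n\|\theta_n-\theta_n^\infty\|\in L_2$ by (ii).
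\end{proof}

\subsection{Necessity of the noise condition}\label{a:nec}

\begin{proof}[Proof of Theorem~\ref{t:nec}]
Theorems~\ref{t:as} and~\ref{t:mom} give (i)$\Rightarrow$(ii), and (iii) is a special case of (ii). Assume (iii).

\emph{Step 1: a series with finite mean.} Choose a small set $S_*$ with $\pi(S_*)>0$ on which $L$ is bounded \cite[Ch.~5]{MT}. Let $K=2(\pi(L)+1)/\pi(S_*)$ and
\[
\mathcal S=\{S\subset S_*:\pi(S)>\pi(S_*)/2\}.
\]
For $S\in\mathcal S$ the function $a_S=L-K\ind_S$ has negative mean. For $\alpha\le1/K$ we have $1+\alpha a_S\ge\alpha$. Put
\[
w_{S,\alpha}(x)=\sum_{n\ge0}\E_x\prod_{i=1}^n(1+\alpha a_S(\Phi_i))^p .
\]
The stationary solution of the recursion in (iii) is $\theta_0^\infty=\alpha\sum_{n\ge0}\prod_{i=0}^{n-1}(1+\alpha a_S(\Phi_{-i}))$. Its terms are positive and $p\ge1$, so $\E[(\theta_0^\infty)^p]\ge\alpha^p\pi(w_{S,\alpha})$. Thus for each $S\in\mathcal S$ we have $\pi(w_{S,1/j})<\infty$ for all large integers $j$.

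\emph{Step 2: a set $S$ on which $w_{S,\alpha}$ is bounded.} Identify sets that differ by a null set, and use the metric $\pi(S\triangle S')$. Then $\mathcal S$ is an open subset of the complete metric space of subsets of $S_*$. By Fatou's lemma, $S\mapsto\pi(w_{S,\alpha})$ is lower semicontinuous. So $\mathcal S$ is covered by the countably many relatively closed sets $\{S:\pi(w_{S,1/j})\le M\}$, with integers $j\ge K$ and $M\ge1$. By Baire's theorem there are $\alpha$, $M$, $S_0$ and $\delta>0$ such that
\[
S\subset S_0,\quad\pi(S_0\setminus S)\le\delta\qquad\Longrightarrow\qquad S\in\mathcal S,\quad\pi(w_{S,\alpha})\le M .
\]
Fix this $\alpha$ and drop it from the notation. Define $S_{i+1}=S_0\cap\{w_{S_i}\le M/\delta\}$ for $i\ge0$. By induction and Markov's inequality, $\pi(S_0\setminus S_i)\le\delta$ for all $i$. The sets $S_i$ decrease, because $w_S$ increases as $S$ shrinks. Let $S=\bigcap_iS_i$ and $w=w_S$. By monotone convergence $w=\lim_iw_{S_i}$. Therefore $\pi(w)\le M$, and $w\le M/\delta$ on $S$.

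\emph{Step 3: verification of \Mp{p}.} We have $w\ge1$ and $P[(1+\alpha a_S)^pw]=w-1$. So $\{w<\infty\}$ is absorbing and has $\pi$-measure one. Restrict the chain to this set. Outside $S$ we have $1+\alpha a_S=1+\alpha L\ge\max(1+\alpha,\alpha L)$. It follows that
\[
P(L^pw)\le\alpha^{-p}w+(M/\delta)\sup_SL^p,\qquad Pw\le(1+\alpha)^{-p}w+(M/\delta)P(\cdot,S).
\]
The first inequality gives $P(L^pw)\le bw$. For the second, choose $\varepsilon>0$ with $\rho:=(1+\alpha)^{-p}+\varepsilon M/\delta<1$. The set $S'=\{x:P(x,S)\ge\varepsilon\}$ is small because $S$ is small, and
\[
Pw\le\rho w+(M/\delta)\ind_{S'} .
\]
For an irreducible aperiodic chain, this drift inequality implies $w$-uniform ergodicity \cite[Thm.~16.0.1]{MT}. Hence (i) holds with $v=w$.
\end{proof}

\subsection{Bias and variance}

Here $p\ge2$, so that $|\theta|_\alpha=\sqrt\alpha+\|\theta\|$. A \emph{polynomial} is a finite sum of monomials $\alpha^a\theta^i\phi(x)$, where $a\ge0$ is an integer, $i$ is a multi-index, and $\phi\in L^v_\infty$ does not depend on $\alpha$. The \emph{order} of this monomial is $2a+|i|$. A monomial of order $n$ is bounded by $C|\theta|_\alpha^nv$.

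The next result solves Poisson's equation for the joint chain, up to a remainder of prescribed order.

\begin{proposition}\label{t:poisson}
Suppose that \textup{(A1)--(A3)}, \Sk{k} and \Mp{N} hold, for an integer $N\ge2$. Let $g$ be a polynomial that does not involve $\alpha$ and has degree less than $N$ in $\theta$. Assume that $N\le k+1$, or that $N=k+2$ and $g$ is a quadratic form in $\theta$.

Then there are a polynomial $h$, of degree less than $N$ in $\theta$, and a polynomial $m_g(\alpha)$ with constant coefficients, of degree less than $N/2$, such that $R:=\alpha^{-1}(Qh-h)+g-m_g(\alpha)$ satisfies
\begin{equation}\label{e:R}
|R(\theta,x)|\le C|\theta|_\alpha^Nv(x),\qquad|R(\theta,x)-R(\theta',x)|\le C(|\theta|_\alpha+|\theta'|_\alpha)^{N-1}\|\theta-\theta'\|\,v(x).
\end{equation}
Each monomial of $h$ that depends on $x$ is divisible by $\alpha$. Moreover,
\begin{equation}\label{e:mean}
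\E_\varpi[g]=m_g(\alpha)+O(\alpha^{N/2}),\qquad m_g(0)=\bar g(0).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the formal operator.} Let $f^\natural(\cdot,y)$ be the Taylor polynomial of $f(\cdot,y)$ at $0$, of degree $k$. Put
\[
Q^\natural h(\theta,x)=\int h(\theta+\alpha f^\natural(\theta,y),y)\,P(x,dy).
\]
If $h$ has degree less than $N$ in $\theta$, then $Q^\natural h$ is again a polynomial, because its coefficients are bounded by $CP(L^Nv)\le Cv$. Write $Q^\natural=P+Q_1+Q_2+\cdots$, where $Q_l$ raises the order by $l$. Each $Q_lh$ is divisible by $\alpha$, and
\[
Q_1h=\alpha P[f_0\cdot\nabla h],\qquad Q_2h=\alpha P[(A\theta)\cdot\nabla h]+\tfrac12\alpha^2P[f_0^\T\,\nabla^2h\,f_0].
\]

\emph{Step 2: removal of one order.} Let $\phi$ be a polynomial whose monomials all have order $n<N$. We construct $h$ and a constant $\mu$, equal to zero if $n$ is odd, such that
\begin{equation}\label{e:elim}
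\alpha^{-1}(Q^\natural-I)h+\phi-\mu\alpha^{n/2}\quad\text{is a polynomial with all orders greater than }n .
\end{equation}
Let $h_0$ be homogeneous of order $n$ and independent of $x$. Since $\pi(f_0)=0$, we may define $\psi_0=\sum_{i\ge1}P^if_0$ and $h_1=\alpha\,\psi_0\cdot\nabla h_0$. Then $(I-P)h_1=Q_1h_0$. Therefore $(Q^\natural-I)(h_0+h_1)$ equals $\alpha\phi':=Q_2h_0+Q_1h_1$, plus multiples of $\alpha$ of order greater than $n+2$. The $\pi$-mean of $\phi'$ is $\cL h_0$, where
\[
\cL=(A^*\theta)\cdot\nabla+\frac\alpha2\sum_{j,l}\Sigma_\Delta^{jl}\,\partial_j\partial_l .
\]
The first part of $\cL$ is invertible on homogeneous polynomials in $\theta$ of each positive degree, since its eigenvalues there are sums of eigenvalues of $A^*$. The second part preserves the order and lowers the degree in $\theta$ by two. Working down from the top degree, we can therefore solve
\begin{equation}\label{e:OU}
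\cL h_0=-\bar\phi+\mu\alpha^{n/2}
\end{equation}
for $h_0$ and $\mu$. Now $\phi'+\phi-\mu\alpha^{n/2}$ has $\pi$-mean zero. Solving Poisson's equation for each coefficient gives a polynomial $h_2$ with $(I-P)h_2=\alpha(\phi'+\phi-\mu\alpha^{n/2})$. The sum $h=h_0+h_1+h_2$ satisfies \eqref{e:elim}. Its degree in $\theta$ is at most $n$, its orders are at least $n$, and $h_1,h_2$ are divisible by $\alpha$.

Start with the residual $g$, and apply this construction to the part of the current residual of order $n$, for $n=0,1,\dots,N-1$. We obtain $h$ and $m_g$ such that
\[
R^\natural:=\alpha^{-1}(Q^\natural-I)h+g-m_g(\alpha)
\]
has only monomials of order at least $N$. The step $n=0$ gives $m_g(0)=\bar g(0)$. If $g$ is a quadratic form, then all monomials of $h$ have order at least $2$.

\emph{Step 3: the remainder.} The function $R(\cdot,x)$ is locally Lipschitz. It suffices to bound $|R|$ by $C|\theta|_\alpha^Nv$, and its local Lipschitz constant by $C|\theta|_\alpha^{N-1}v$.

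Suppose that $\|\theta\|<r_0$. Then $R^\natural$ satisfies these bounds, and $R-R^\natural=\alpha^{-1}(Q-Q^\natural)h$. Consider a monomial $\alpha^a\theta^i\phi$ of $h$ with $|i|\ge1$; the other monomials contribute nothing. The difference $(\theta+\alpha f)^i-(\theta+\alpha f^\natural)^i$ is a sum of products of $|i|$ factors. One factor is a coordinate of $\alpha(f-f^\natural)$, which is at most $C\alpha L|\theta|_\alpha^{k+1}$ and has gradient at most $C\alpha L|\theta|_\alpha^k$. The other factors are at most $CL|\theta|_\alpha$ and have gradient at most $CL$. The contribution of the monomial to $R-R^\natural$ is thus at most $C|\theta|_\alpha^{k+2a+|i|}v$, and its gradient satisfies the same bound with one power less. In both cases of the proposition, $k+2a+|i|\ge N$.

Suppose that $\|\theta\|\ge r_0$, and write $Qh-h=(Q-P)h+(P-I)h$. The last term is a polynomial divisible by $\alpha$. By (A2), $\alpha^{-1}[(\theta+\alpha f)^i-\theta^i]$ is a sum of products of $|i|<N$ factors, each bounded by $CL(1+\|\theta\|)$ and Lipschitz with constant $CL$. So $|R|\le C(1+\|\theta\|)^{N-1}v$, with local Lipschitz constant at most $C(1+\|\theta\|)^{N-2}v$. This proves \eqref{e:R}.

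Finally, $h$ is $\varpi$-integrable by \eqref{e:Wss}, so $\E_\varpi[Qh-h]=0$. Now \eqref{e:mean} follows from \eqref{e:R} and \eqref{e:Wss}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:exp}(i)--(iii)]
For the expansion in (i), apply \eqref{e:mean} to the coordinates of $\theta$ with $N=k+1$. For (ii), take $g=\theta_j\theta_l$ and $N=k+2$. The law $N(0,\alpha Z_1)$ annihilates the range of $\cL$. Integrating \eqref{e:OU} against it, at the step $n=2$, gives $\mu=Z_1^{jl}$.

For (iii), put $\psi=\sum_{i\ge1}(P^if-\barf)$. The function $\psi(\cdot,x)$ satisfies the bounds in (A2) and \Sk{k} with $Cv(x)$ in place of $L(x)$. In steady state, $\E[f(\theta_0,\Phi_1)]=0$ and $Pf-\barf=\psi-P\psi$. By invariance,
\[
\E[\barf(\theta_0)]=-\E[\psi(\theta_0,\Phi_0)-\psi(\theta_0,\Phi_1)]=-\E[\psi(\theta_1,\Phi_1)-\psi(\theta_0,\Phi_1)] .
\]
The last difference equals $\alpha\,\partial\psi(\theta_0,\Phi_1)f(\theta_0,\Phi_1)\,\ind\{\|\theta_0\|\le r_0/2\}$, up to an error bounded by
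\[
C(\alpha^2+\alpha\|\theta_0\|^2)L_1^2v(\Phi_1).
\]
This follows from Taylor's theorem when $\|\theta_0\|\le r_0/2$ and $\|\theta_1-\theta_0\|<r_0/2$. In the remaining cases it follows from the Lipschitz bound, since then $\alpha L_1\ge c$ or $\|\theta_0\|\ge c$. By \Mp{2} and \eqref{e:Wss},
\[
\E_\varpi[\barf(\theta)]=-\alpha\E_\varpi[g]+O(\alpha^2),\qquad g=P[\partial\psi\,f]\,\ind\{\|\theta\|\le r_0/2\}.
\]
We have $\bar g(0)=-\Upsilon^*$ and $\|g(\theta,x)-g(0,x)\|\le C\|\theta\|v(x)$, which gives the first claim. If $k\ge2$, then $g$ is within $C\|\theta\|^2v$ of a polynomial of degree one in $\theta$. Then \eqref{e:mean} with $N=2$ gives $\E_\varpi[g]=-\Upsilon^*+O(\alpha)$.

To identify $\beta_1$, expand $\barf$ to second order, with remainder at most $C\|\theta\|^3$. Take expectations under $\varpi$, and substitute (ii) and (iii), both with $k=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:exp}(iv)]
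By Theorem~\ref{t:mom}(iii) we may take $\Psi$ stationary. Let $N=k+1$, so that $p>2N$. Condition \Mp{N} holds with $w=v^{N/p}$, and $w^2\le v$. Apply Proposition~\ref{t:poisson} to the coordinates of $g=\theta$, with $w$ in place of $v$. Define the martingale differences
\[
\xi_{n+1}=\alpha^{-1}[h(\Psi_{n+1})-Qh(\Psi_n)]=\alpha^{-1}[h(\Psi_{n+1})-h(\Psi_n)]+\theta_n-m_g(\alpha)-R(\Psi_n).
\]
Summing over $n$ gives
\begin{equation}\label{e:PRdec}
\sum_{n=0}^{M-1}(\theta_n-m_g(\alpha))=\sum_{n=1}^M\xi_n+\sum_{n=0}^{M-1}R(\Psi_n)-\alpha^{-1}[h(\Psi_M)-h(\Psi_0)],
\end{equation}
and $h\in L_2(\varpi)$ by \eqref{e:Wss}.

\emph{Step 1: the martingale.} In the second formula for $\xi_1$, drop $R$, replace $\theta_1$ by $\theta_0+\alpha f^\natural(\theta_0,\Phi_1)$, and keep the terms of order less than $N$. The terms of $h$ that depend on $x$ are divisible by $\alpha$, so the result $\xi^\natural$ is a polynomial in $(\theta_0,\alpha)$. Its coefficients are functions of $(\Phi_0,\Phi_1)$ bounded by a multiple of $\Xi:=L_1^Nw(\Phi_1)+w(\Phi_0)$. The estimates in Step~3 of the proof of Proposition~\ref{t:poisson}, applied before integration against $P$, give
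\[
\|\xi_1-\xi^\natural\|\le C|\theta_0|_\alpha^N\,\Xi .
\]
By \Mp{p}, $\E[\Xi^2\mid\Psi_0]\le Cv(\Phi_0)$. Hence \eqref{e:Wss} gives $\Cov(\xi_1)=\E[\xi^\natural\xi^{\natural\T}]+O(\alpha^{N/2})$.

The conditional expectation $\E[\xi^\natural\xi^{\natural\T}\mid\Psi_0]$ is a polynomial with coefficients in $L^v_\infty$ and orders less than $2N$. Its monomials of order at least $N$ have mean $O(\alpha^{N/2})$ by \eqref{e:Wss}. The others are expanded by \eqref{e:mean}, now with the weight $v$. So $\Cov(\xi_1)$ is a polynomial in $\alpha$ up to an error $O(\alpha^{N/2})$.

To find the constant term, recall from the construction that $h=G^*\theta+\alpha G^*\psi_0$, plus terms of order two that do not depend on $x$, plus terms of higher order. The part of $\xi^\natural$ of order zero is therefore $G^*[f_0(\Phi_1)+\psi_0(\Phi_1)-\psi_0(\Phi_0)]$. The bracket is the martingale difference in the Poisson decomposition of $f_0(\Phi_n)$, and has covariance $\Sigma_\Delta$. The constant term is thus $\Sigma^*$.

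\emph{Step 2: the remainder.} We show that, for some $\rho_1<1$,
\begin{equation}\label{e:covR}
\|\Cov(R(\Psi_0),R(\Psi_n))\|\le C\alpha^N(e^{-\varrho\alpha n}+\rho_1^n).
\end{equation}
Let $m=\lfloor n/2\rfloor$ and $R'_n=R(\theta_n^{(m)},\Phi_n)$. Put
\[
X=\alpha^{-1/2}\big(|\theta_n|_\alpha+|\theta_n^{(m)}|_\alpha\big)v(\Phi_n)^{1/p},\qquad D=\alpha^{-1/2}\|\theta_n-\theta_n^{(m)}\| .
\]
By \eqref{e:W}--\eqref{e:contr}, $\E[X^p]\le C$ and $\E[D^s]\le Ce^{-\varrho\alpha n}$. Let $\varepsilon=s(1-2N/p)$. Since $Dv(\Phi_n)^{1/p}\le X$, the second bound in \eqref{e:R} gives
\[
\|R(\Psi_n)-R_n'\|^2\le C\alpha^NX^{2N-\varepsilon}\,v(\Phi_n)^{\varepsilon/p}\,D^\varepsilon .
\]
By H\"older's inequality with exponents $p/(2N-\varepsilon)$, $p/\varepsilon$ and $p/(p-2N)$, the mean of the right side is at most $C\alpha^N(\E[D^s])^{1-2N/p}$. Also $\E\|R(\Psi_0)\|^2\le C\alpha^N$. So replacing $R(\Psi_n)$ by $R_n'$ changes the covariance by at most $C\alpha^Ne^{-\varrho\alpha n}$.

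Next, $R_n'$ is a function of $\Phi_m,\dots,\Phi_n$. By \eqref{e:R}, \eqref{e:W} and Jensen's inequality, $F(y)=\E[R_n'\mid\Phi_m=y]$ satisfies $\|F\|\le C\alpha^{N/2}w$. The chain $\Phi$ is $w$-uniformly ergodic, so
\[
\|\Cov(R(\Psi_0),R_n')\|\le\E\big[\|R(\Psi_0)\|\,\|P^mF(\Phi_0)-\pi(F)\|\big]\le C\alpha^N\rho_1^n .
\]
This proves \eqref{e:covR}.

Summing \eqref{e:covR} over $n$ shows that $M^{-1}\|\Cov(\sum_{n<M}R(\Psi_n))\|\le C\alpha^{N-1}$ for all $M$. By \eqref{e:PRdec} and the Cauchy-Schwarz inequality,
\[
\|\SPR-\Cov(\xi_1)\|\le C\alpha^{(N-1)/2}=C\alpha^{k/2}.
\]
Together with Step~1, this proves (iv).
\end{proof}

\end{document}
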